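# Exact density of states of the one-dimensional random mass Dirac Hamiltonian on a finite interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the average density of states (DoS) of the one-dimensional Dirac Hamiltonian with a white-noise mass on $[0,L]$ exactly, for every energy $\epsilon$ and every length. It was previously known in the scaling limit $L\to\infty$, $\ln\epsilon\sim-\sqrt L$. At low energy we reduce the exact result to a closed form in Bessel functions, with relative error $O(\epsilon\ln^8\epsilon)$ uniformly in $L\ge L_0$. The known log-normal law overestimates the DoS by a finite factor at its peak, and by more than any power of $1/\epsilon$ as $\epsilon\to0$ at fixed $L$. We give the correct asymptotics, prefactor included. We also compute the joint law of the levels in the scaling limit.

PACS numbers: 72.15.Rn; 73.20.Fz; 02.50.-r.

## 1. Introduction

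We study the equation $\mathcal H\psi=\epsilon\psi$ for a two-component spinor, with

$$\mathcal H=i\sigma_2\partial_x+\sigma_1\phi(x).\tag{1}$$

The mass is a centred Gaussian white noise, $\overline{\phi(x)\phi(x')}=g\,\delta(x-x')$. The model describes random hopping chains and random spin chains at criticality, and its square governs Sinai diffusion. On the infinite line the integrated DoS per unit length is [1,2]

$$\mathcal N(\epsilon)=\frac{2g/\pi^2}{J_0^2(\epsilon/g)+Y_0^2(\epsilon/g)}\underset{\epsilon\to0}{\simeq}\frac{g}{2\ln^2(g/\epsilon)},\tag{2}$$

and $\varrho=\mathcal N'$ displays the Dyson singularity.

Texier and Hagendorf [3], building on Ref. [4], found how two boundaries cut off this singularity. Label their boundary conditions (D) and (S) by $b=1$ and $b=2$, and write $\sum^{(b)}$ for a sum over $m=b,b+2,\dots$. Their result is

$$\overline{\varrho_b(\epsilon;L)}\simeq L\varrho(\epsilon)\,\mathcal D_b\big(L\mathcal N(\epsilon)\big),\qquad \mathcal D_b(y)=\frac1{\sqrt\pi\,y^{3/2}}{\sum_m}^{(b)}m^2e^{-m^2/4y}.\tag{3}$$

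For $\ln(g/\epsilon)\gg\sqrt{gL}$ they inferred the log-normal law

$$\varrho_b^{\rm LN}(\epsilon;L)=\frac{b\,2^{b+1}}{\epsilon\sqrt{2\pi gL}}\exp\Big[-\frac{b^2\ln^2(g/\epsilon)}{2gL}\Big].\tag{4}$$

These formulae hold at leading order in $1/\ln\epsilon$. The same order is reached by the real space renormalisation group [5–7], and rigorously, for lattice models, in Refs. [8,9]. This is not enough to describe the peak of the DoS, which lies at $\ln(g/\epsilon)\sim gL$, outside the scaling window.

Here we remove this restriction. The main results are the exact DoS (13), its uniform closed form (18), and the tails (21) and (23), which replace (4). Section 5 treats the fluctuations of the DoS, a question left open in Ref. [3]. The longer proofs are in the appendices. We use the notation

$$a=\frac{\epsilon}{2g},\qquad \ell=2gL,\qquad R=\ln\frac{8g}{\epsilon},\tag{5}$$

and from now on $\simeq$ means that the ratio tends to one.

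## 2. Boundary conditions

The spectrum is symmetric for both types of boundaries, so we count only levels $\epsilon>0$.

*Type (D), $b=1$:* $\psi_2(0)=\psi_1(L)=0$.

*Type (S), $b=2$:* $\psi_2(0)=\psi_2(L)=0$. Ref. [3] imposes this on the other component, which amounts to $\phi\to-\phi$.

Set $V(x)=-2\int_0^x\phi$ and $\psi=(e^{-V/2}P,\,e^{V/2}Q)$. The Dirac equation becomes

$$P'=-\epsilon\,e^{V}Q,\qquad Q'=\epsilon\,e^{-V}P,\qquad P(0)=1,\quad Q(0)=0,\tag{6}$$

which defines the problem for every continuous $V$.

The functions $P$ and $Q$ vanish in turn, at points $0<x_1<x_2<\cdots$. Let $M(\epsilon)$ be the number of these nodes in $(0,L]$. Merge the two spectra into one sequence $e_1<e_2<\cdots$, in which odd indices are the (D) levels and even indices the (S) levels. Sturm's oscillation theorem states that

$$e_m\le\epsilon\iff x_m\le L\iff M(\epsilon)\ge m.\tag{7}$$

The numbers of (D) and (S) levels below $\epsilon$ are therefore $N_1=\lceil M/2\rceil$ and $N_2=\lfloor M/2\rfloor$.

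## 3. Eigenvalue distributions

We start from the renewal method of Ref. [4]. Before the first node, $\zeta=\ln(\psi_2/\psi_1)$ obeys $d\zeta=2\epsilon\cosh\zeta\,dx+dV$ and travels from $-\infty$ to $+\infty$. In the time $t=2gx$ its generator is

$$\partial_\zeta^2+U'(\zeta)\,\partial_\zeta,\qquad U(\zeta)=2a\sinh\zeta.\tag{8}$$

After that node, $\ln(-\psi_1/\psi_2)$ obeys the same equation with $V\to-V$, and so on. By the strong Markov property, the spacings $\Lambda_m=2g(x_m-x_{m-1})$, with $x_0=0$, are independent and identically distributed.

Define

$$\Delta(s)=1+\sum_{k\ge1}s^k\int_{\xi_1<\zeta_1<\dots<\xi_k<\zeta_k}\ \prod_{i=1}^k e^{U(\xi_i)-U(\zeta_i)}\,d\xi_i\,d\zeta_i .\tag{9}$$

Restricting the integrals to $\zeta_k<\zeta$ gives a function $f(\zeta)$ that solves $f''+U'f'=sf$. For $s>0$ it increases from $1$ to $\Delta(s)$. Hence $e^{-st}f(\zeta(t))$ is a bounded martingale up to the first node, and

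$$\overline{e^{-s\Lambda}}=1/\Delta(s).\tag{10}$$

Appendix A shows that $\Delta$ is a spectral determinant:

$$\Delta(s)=\prod_{j\ge1}\Big(1+\frac s{\lambda_j}\Big),\qquad \sum_j\frac1{\lambda_j}=\frac g{\mathcal N(\epsilon)}.\tag{11}$$

The $\lambda_j>0$ are the eigenvalues of the non-random operator $-\partial_\zeta^2+a^2\cosh^2\zeta+a\sinh\zeta$ on the line. Thus $\Lambda$ is a sum of independent exponential variables of rates $\lambda_j$, a property familiar for hitting times of diffusions [10].

By (7), $\mathrm{Proba}[e_m\le\epsilon]$ has Laplace transform $\Delta^{-m}/s$ in $\ell$. Differentiating in $\epsilon$ gives the density $\mathcal W_m$ of $e_m$:

$$\boxed{\ \epsilon\,\mathcal W_m(\epsilon;L)=\int_{\mathcal B}\frac{ds}{2i\pi s}\,e^{s\ell}\,\frac{m\,\Theta(s)}{\Delta(s)^m},\qquad\Theta=-a\,\partial_a\ln\Delta\ }\tag{12}$$

Here $\mathcal B$ is any vertical line with $\operatorname{Re}s>0$. Appendix A justifies the differentiation and the sum over $m$ performed next.

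## 4. DoS on a finite interval

*Exact result.* Summing (12) gives, for all $\epsilon>0$ and $L>0$,

$$\boxed{\ \overline{\varrho_b(\epsilon;L)}=\frac1\epsilon\int_{\mathcal B}\frac{ds}{2i\pi s}\,e^{s\ell}\,\Theta(s)\,T_b\big(\Delta(s)\big)\ }\tag{13}$$

where $T_b(\Delta)=\sum^{(b)}_m m\Delta^{-m}$, that is

$$T_1=\frac{\Delta(\Delta^2+1)}{(\Delta^2-1)^2},\qquad T_2=\frac{2\Delta^2}{(\Delta^2-1)^2}.\tag{14}$$

*Closed form.* Replace $U$ by $\tilde U(\zeta)=a\,\mathrm{sgn}(\zeta)(e^{|\zeta|}-1)$. This differs from $U$ by at most $a$ on the whole line. A tilde will mark every quantity built from $\tilde U$. With $s=\nu^2$, the series (9) can then be summed in Macdonald functions (Appendix A):

$$\boxed{\ \tilde\Delta(s)=\frac{a\,e^a}{2\pi}\Big[K_{\frac12+\nu}(a/2)^2+K_{\frac12-\nu}(a/2)^2\Big]\ }\tag{15}$$

$$\tilde\Theta(s)=\frac{2\nu(1-r^2)-a(1-r)^2}{1+r^2},\qquad r=\frac{K_{\frac12-\nu}(a/2)}{K_{\frac12+\nu}(a/2)}.\tag{16}$$

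We also have $e^{-2a}\le\lambda_j/\tilde\lambda_j\le e^{2a}$ for every $j$. Building $\Lambda$ and $\tilde\Lambda$ from the same exponential variables therefore gives, for all $\epsilon$, $L$ and $m$,

$$\tilde{\mathcal P}_m\big(\epsilon;Le^{-\epsilon/g}\big)\le\mathrm{Proba}[e_m\le\epsilon]\le\tilde{\mathcal P}_m\big(\epsilon;Le^{\epsilon/g}\big),\tag{17}$$

where $\tilde{\mathcal P}_m$ has Laplace transform $\tilde\Delta^{-m}/s$.

The corresponding statement for the density is proved in Appendix B. Let $\tilde\varrho_b$ be the integral (13) evaluated with (15) and (16). *For every $\ell_0>0$ there are $a_0,C>0$ such that, for all $a\le a_0$ and all $\ell\ge\ell_0$,*

$$\boxed{\ \left|\frac{\overline{\varrho_b(\epsilon;L)}}{\tilde\varrho_b(\epsilon;L)}-1\right|\le C\,\frac\epsilon g\,\ln^8\frac g\epsilon\ }\tag{18}$$

One formula thus covers the Dyson singularity, the crossover, the peak and the extreme tail, to all orders in $1/\ln\epsilon$.

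*Scaling regime.* For $a\to0$ and $\nu=O(1/R)$, eq. (15) becomes

$$\tilde\Delta=\frac1{2\pi}\Big[\Gamma(\tfrac12+\nu)^2e^{2\nu R}+\Gamma(\tfrac12-\nu)^2e^{-2\nu R}\Big]+O(\sqrt a).\tag{19}$$

Freezing both Gamma functions at $\sqrt\pi$ gives $\cosh 2\nu R$, the approximation behind (3). Appendix B proves that *(3) holds as $\epsilon\to0$, uniformly for $L\mathcal N(\epsilon)\ge y_0$, for any $y_0>0$.*

*Below the crossover.* Here the Gamma functions cannot be frozen. Define

$$\Phi_b(\nu)=\ell\nu^2-2b\nu R+b\ln\frac{2\pi}{\Gamma(\frac12+\nu)^2},\tag{20}$$

and let $\nu_*$ be the positive root of $\Phi_b'$. It solves $\ell\nu=b\,[R+(\Gamma'/\Gamma)(\frac12+\nu)]$, and it is unique for small $a$ because $\Gamma'/\Gamma$ is concave. *If $\ell\ge\ell_0$ and $R^2/\ell\to\infty$, then*

$$\boxed{\ \overline{\varrho_b(\epsilon;L)}\simeq\frac{2b}{\epsilon\sqrt{2\pi gL}}\;e^{\Phi_b(\nu_*)}\ }\tag{21}$$

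*The same formula with $b$ replaced by $m$ gives $\mathcal W_m$, for each fixed $m$.* The proof is in Appendix B. Two special cases show how (4) fails.

(i) Let $L\to\infty$ in this regime, with $\nu_0=b\ln(g/\epsilon)/\ell$ tending to a finite limit $\kappa$. Then $\Phi_b'(\nu_0)=O(1)$ and $\Phi_b''\simeq2\ell$, so $\Phi_b(\nu_*)=\Phi_b(\nu_0)+O(1/\ell)$. Therefore

$$\frac{\overline{\varrho_b(\epsilon;L)}}{\varrho_b^{\rm LN}(\epsilon;L)}\longrightarrow\left[\frac{\pi}{64^{\kappa}\,\Gamma(\frac12+\kappa)^2}\right]^b.\tag{22}$$

The limit is $1$ at $\kappa=0$ and decreases strictly with $\kappa$. The peak $\epsilon=ge^{-gL/b^2}$ of Ref. [3] corresponds to $\kappa=1/(2b)$. There the ratio is $\pi/8$ for (D) and $\pi^2/[8\Gamma(3/4)^4]$ for (S).

(ii) Let $\epsilon\to0$ at fixed $L$. Stirling's formula gives $\Phi_b=\ell\nu^2-2b\nu(R+\ln\nu-1)+O(1/\nu)$. Minimising over $w=\ell\nu/b$ yields

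$$\boxed{\ \overline{\varrho_b(\epsilon;L)}\simeq\frac{2b}{\epsilon\sqrt{2\pi gL}}\exp\Big[-\frac{b^2\,w(w-2)}{2gL}\Big],\qquad w-\ln w=\ln\frac{4b}{\epsilon L}\ }\tag{23}$$

where $w$ is the large root. The leading term of the exponent agrees with (4). The ratio to (4), however, is

$$\exp\Big[-(1+o(1))\frac{b^2}{gL}\,\ln\frac g\epsilon\,\ln\ln\frac g\epsilon\Big],$$

which vanishes faster than any power of $\epsilon$.

The prefactor in (21) can be checked independently. For (D), eq. (6) gives $\sum_n\epsilon_n^{-2}=\int_{0<x<x'<L}e^{V(x')-V(x)}\,dx\,dx'$, whose average is $\simeq e^{2gL}/4g^2$ at large $L$. Integrating $\epsilon^{-2}$ against (21) around the saddle $\nu_*=1$ gives the same value.

## 5. Level correlations

In this section we work in the scaling limit, and the mass need not be white noise. We assume only that $V(Lt)/\sqrt\ell$ converges in law in $C[0,1]$ to a Brownian motion $B$ with generator $\partial^2$. Rescale the levels of type $b$ as $h_n=2\ln(g/\epsilon_n)/\sqrt\ell$.

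Follow $B$ until it rises by $h$ above its running minimum, then until it falls by $h$ below its subsequent running maximum, and so on. Let $\mathcal M(h)$ be the number of stages completed by time $t$. Set $n_1(h)=\lceil\mathcal M(h)/2\rceil$ and $n_2(h)=\lfloor\mathcal M(h)/2\rfloor$.

As $L\to\infty$, the counts $\#\{n:h_n>h\}$ converge jointly to $n_b(h)$ at $t=1$. Kotowski and Virág proved such a statement for hopping chains [9], and Appendix C adapts it to (6). We now compute the law of the limit.

Let $z(h)\in[0,1]$ be a step function equal to $1$ for $h\le h_0$. Let $G_b(t)$ be the average of $\prod z(h)$, the product running over the jump points of $n_b$. For $s=\nu^2>0$, solve

$$p'=-up,\qquad u'=-z(h)\,p^2,\qquad (p,u)=\Big(\frac\nu{\sinh\nu h},\ \nu\coth\nu h\Big)\ \text{ for }h\le h_0.\tag{24}$$

*Then* (Appendix C)

$$\boxed{\ \int_0^\infty e^{-st}G_2\,dt=\frac1{u(\infty)^2},\qquad\int_0^\infty e^{-st}G_1\,dt=\int_0^\infty\frac{z\,p}{u^2}\,dh\ }\tag{25}$$

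On each step of $z$, the quantity $k^2=u^2-zp^2$ is constant and

$$\frac{p(h)}{p(h+d)}=\cosh kd+\frac{u(h)}{k}\sinh kd.\tag{26}$$

So (25) gives the joint generating function of any number of counts through elementary functions.

For example, take $z=z_1$ on $(h_1,h_2]$ and $z=z_1z_2$ beyond $h_2$. Then

$$u(\infty)^2=s-(z_1-1)\,p(h_1)^2-z_1(z_2-1)\,p(h_2)^2.$$

Applying $\partial_{z_1}\partial_{z_2}$ at $z_1=z_2=1$ and using (26), we find for (S) boundaries and $h_1\le h_2$

$$\int_0^\infty e^{-st}\,\overline{n_2(h_1)n_2(h_2)}\,dt=\frac{1}{s\sinh^2\nu h_2}\left[\coth\nu h_1\coth\nu h_2+\frac{1+\nu(h_2-h_1)\coth\nu h_2}{\sinh^2\nu h_1}\right].\tag{27}$$

For white noise the moments also converge to those of the limit, because (10) gives $\mathrm{Proba}[M\ge m]\le e\,\Delta(1/\ell)^{-m}$.

The right side of (27) is meromorphic in $s$ and decays rapidly on vertical lines. Its only pole with $\operatorname{Re}s>-\pi^2/h_2^2$ is $s=0$. Taking the residue there, and using $\overline{n_2(h)}=t/h^2-\frac13$ up to exponentially small terms, we obtain as $t\to\infty$

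$$\mathrm{Cov}\big(n_2(h_1),n_2(h_2)\big)=\frac{t\,(2h_1-h_2)}{3h_2^3}+O(1).\tag{28}$$

The variance is one third of the Poisson value. The numbers of levels below $\epsilon$ and below $\epsilon'<\epsilon$ become *anticorrelated* once $\ln(g/\epsilon')>2\ln(g/\epsilon)$.

## 6. Conclusion

The finite-size DoS is given exactly by (13), and at low energy by Bessel functions with a power-law error that is uniform in the length. The log-normal law is correct in the window $\sqrt{gL}\ll\ln(g/\epsilon)\ll gL$. At lower energies, which include the peak, it must be replaced by (21).

The closest earlier work is Ref. [4]. It contains the renewal structure, the backward equation and the recursion for moments that underlie (9), and it solves them approximately at low and at high energy. Treating the two exponential walls separately is a familiar device for this model [11]. What is new here is the resulting formula (13) with its closed form, the uniform control of the error, and the corrected tails.

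For the fluctuations, Ref. [9] identifies the limit as a functional of Brownian motion, and Refs. [4,12] give the law of the count at a single threshold. The flow (24) is Fisher's renormalisation flow [5,6] with a weight inserted at each decimation. It supplies the joint law at all thresholds.

Unlike the DoS, the correlations are obtained only at leading order in $1/\ln\epsilon$. We have not treated a mass with non-zero mean, or two dimensions.

## Appendix A. The determinant $\Delta$

*Product formula.* Let $\mathcal A$ be the operator on $L^2(\mathbb R)$ with kernel $\mathcal A(\zeta,\xi)=e^{[U(\xi)-U(\zeta)]/2}\mathbf 1_{\xi<\zeta}$, and let $\mathcal K=\mathcal A^T\mathcal A$. Integrating over $\xi+\zeta$ and using Nicholson's formula [13],

$$\operatorname{Tr}\mathcal K=4\int_0^\infty K_0(4a\sinh t)\,dt=\frac{\pi^2}2\big[J_0^2(2a)+Y_0^2(2a)\big]=\frac g{\mathcal N}.$$

The kernel of $\mathcal K$ is $e^{[U(\xi)+U(\xi')]/2}\,k(\max(\xi,\xi'))$, where $k(\xi)=\int_\xi^\infty e^{-U}$. For $\xi_1<\dots<\xi_n$ and $\xi_{n+1}=\infty$,

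$$\det\big[k(\xi_{\max(i,j)})\big]=\prod_{i=1}^n\big[k(\xi_i)-k(\xi_{i+1})\big].$$

Hence (9) is the Fredholm series of $\det(1+s\mathcal K)$. Since $\mathcal A^{-1}=\partial_\zeta+a\cosh\zeta$, this proves (11).

The operators $\mathcal A$ and $\tilde{\mathcal A}$ differ by the multipliers $e^{\pm(U-\tilde U)/2}$ on the two sides. The ratio of their $j$-th singular values therefore lies in $[e^{-a},e^{a}]$, which is the bound used for (17).

*Dependence on $a$.* Take $v=U(\zeta)$ as the variable. Then $\mathcal A=\rho^{1/2}\mathcal A_0\rho^{1/2}$, where $\mathcal A_0$ does not depend on $a$. The Jacobian is $\rho=(v^2+4a^2)^{-1/2}$ for $U$, and $\rho=(|v|+a)^{-1}$ for $\tilde U$. In both cases $\gamma=-a\partial_a\ln\rho$ lies in $[0,1]$, and

$$-a\partial_a\mathcal K=\mathcal A^T\gamma\mathcal A+\tfrac12(\gamma\mathcal K+\mathcal K\gamma).$$

Evaluating $\partial\ln\Delta=\operatorname{Tr}[s(1+s\mathcal K)^{-1}\partial\mathcal K]$ in the eigenbasis of $\mathcal K$ gives

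$$\frac{\Theta(s)}s=\sum_j\frac{\kappa_j}{s+\lambda_j},\qquad0\le\kappa_j\le2.\tag{A1}$$

Thus $\Theta/s$ is bounded on $\mathcal B$. On that line $|\Delta(s)|\ge\Delta(\operatorname{Re}s)>1$, and $|\Delta|$ grows faster than any power of $|s|$. These bounds are locally uniform in $a$, which justifies (12) and (13).

*Bessel functions.* Let $(f,j)$ solve $f'=\nu e^{-\tilde U}j$ and $j'=\nu e^{\tilde U}f$, starting from $(1,0)$ at $-\infty$. Split each integral in (9) according to the number of negative variables, and reflect the positive ones. Because $\tilde U$ is odd, this gives $\tilde\Delta=f(0)^2+j(0)^2$.

For $\zeta\le0$, put $z=\frac a2e^{-\zeta}$ and $K_\pm=K_{1/2\pm\nu}(z)$. The recurrence $zK_\pm'=-zK_\mp-(\frac12\pm\nu)K_\pm$ shows that

$$f=\sqrt{\frac z{2\pi}}\,e^{z}(K_++K_-),\qquad j=\sqrt{\frac z{2\pi}}\,e^{a-z}(K_+-K_-)$$

solve the system, and they tend to $(1,0)$ as $z\to\infty$. Setting $z=a/2$ gives (15). The same recurrence gives (16).

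## Appendix B. Uniform estimates

Throughout, $a$ is small and $\ell\ge\ell_0$. The positive constants $c,C$ depend only on $\ell_0$. We write $s=\sigma+i\tau$ with $\sigma>0$, and $X=|s|R^2$.

### B.1 Error bound

Consider $U_\theta=(1-\theta)\tilde U+\theta U$ for $0\le\theta\le1$. The following bounds are uniform in $\theta$.

On $[-R,R]$ we have $|U_\theta|\le4$. Up to bounded multipliers, the compression of $\mathcal A$ to this interval is the integration operator, whose singular values are $2R/[\pi(j-\frac12)]$. Together with (2) and (11), this gives

$$\lambda_j\le Cj^2/R^2,\qquad cR^2\le\operatorname{Tr}\mathcal K\le CR^2.\tag{B1}$$

The product formula gives

$$|\Delta(s)|=\Delta(\sigma)\prod_j\Big[1+\frac{\tau^2}{(\sigma+\lambda_j)^2}\Big]^{1/2}.\tag{B2}$$

If $|s|\operatorname{Tr}\mathcal K\le\frac14$, then $|\ln\Delta-s\operatorname{Tr}\mathcal K|\le|s\operatorname{Tr}\mathcal K|^2$. Otherwise $|\Delta|^2\ge1+|s|^2/\lambda_1^2\ge1+c$. In both cases $|1-\Delta^{-2}|\ge c\min(1,X)$, so

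$$|T_b|\le C|\Delta|^{-b}(1+1/X)^2,\qquad|\Delta\,T_b'|\le C|\Delta|^{-b}(1+1/X)^3.\tag{B3}$$

To differentiate in $a$, replace $a$ by $ae^\eta$ and substitute $\zeta=\xi-\eta\chi(\xi)$, where $\chi(\xi)=\max(-1,\min(\xi,1))$. The shift cancels the change in the growing exponential. Indeed, for $\xi\ge1$ and small $\eta$,

$$U_\theta(\zeta;ae^\eta)-\tilde U(\xi;a)=a(1-e^\eta)+\theta a\,(e^\eta-e^{2\eta-\xi}).$$

The difference on the left is odd in $\xi$, and for $|\xi|\le1$ each of its terms is $O(a)$. So it is $O(a)$ on the whole line, as are its derivatives in $\theta$ and $\eta$.

The Jacobian $1-\eta\chi'$ does not depend on $\theta$. Thus $\mathcal A$ is unitarily equivalent to $\tilde{\mathcal A}$ multiplied on each side by a bounded function, whose $\eta$-derivative is $O(1)$ and whose $\theta$- and mixed derivatives are $O(a)$. In trace norm, at $\eta=0$,

$$\|\partial_\eta\mathcal K\|_1\le CR^2,\qquad\|\partial_\theta\mathcal K\|_1+\|\partial_\theta\partial_\eta\mathcal K\|_1\le CaR^2.$$

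Since $\|(1+s\mathcal K)^{-1}\|\le1$, the trace formula for $\partial\ln\Delta$ yields

$$|\Theta|\le CX,\qquad|\partial_\theta\ln\Delta|\le CaX,\qquad|\partial_\theta\Theta|\le CaX(1+X).$$

Combining this with (B3),

$$\big|\partial_\theta(\Theta T_b/s)\big|\le CaR^2\,(X^{-2}+X)\,|\Delta|^{-b}.$$

Integrate over $\tau$, keeping four factors in (B2), and then over $\theta$. The result, for every $\sigma>0$, is

$$\epsilon\,\big|\overline{\varrho_b}-\tilde\varrho_b\big|\le Ca\,e^{\sigma\ell+Ca\sigma R^2}\,\tilde\Delta(\sigma)^{-b}\Big[\frac1{\sigma R^2}+(1+\sigma R^2)^2\Big].\tag{B4}$$

To turn this into a relative error, we evaluate $\tilde\varrho_b$. We use

$$K_\mu(z)=\tfrac12(2/z)^\mu\int_0^\infty t^{\mu-1}e^{-t-z^2/4t}\,dt=\tfrac12\Gamma(\mu)\,(2/z)^\mu\,[1+O(\sqrt z)].\tag{B5}$$

The estimate follows from $1-e^{-z^2/4t}\le\min(1,z^2/4t)$. It is uniform for $\operatorname{Re}\mu\ge\frac14$ with $\operatorname{Im}\mu$ bounded, and it gives (19).

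### B.2 The regime $\ell\ge cR^2$

Let $y=\ell/4R^2$, so that $y\simeq L\mathcal N$ and $\epsilon L\varrho\simeq2y/R$. Suppose that $y\to y_*\in(0,\infty]$. With $q=4R^2s$, eqs. (16) and (B5) give

$$\tilde\Delta\to\cosh\sqrt q,\qquad R\,\tilde\Theta\to\sqrt q\tanh\sqrt q,$$

locally uniformly in $q\in\mathbb C$ away from the zeros of $\cosh\sqrt q$. In the variable $S=s\ell=qy$,

$$\frac Ry\,\epsilon\tilde\varrho_b=\int_{\operatorname{Re}S=1}\frac{dS}{2i\pi}\,e^S\;\frac{R\tilde\Theta}{q}\;\frac{T_b(\tilde\Delta)}{y^2}.$$

By (A1), $|R\tilde\Theta/q|$ is at most its value at $q=0$, which tends to $1$. By (B1), $|\tilde\Delta|\ge c(1+|q|)^2$, so (B3) gives $|T_b|\le C/|q|^2$. The integrand is therefore dominated by $C/|S|^2$.

If $y_*=\infty$, the integrand tends to $2e^S/S^2$ and the integral to $2=2\mathcal D_b(\infty)$. If $y_*<\infty$, we use

$$\frac{\tanh\sqrt q}{\sqrt q}\,T_b(\cosh\sqrt q)=-2\,\frac d{dq}{\sum_m}^{(b)}(\cosh\sqrt q)^{-m}.$$

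The last sum is the Laplace transform of $\mathcal D_b$ [3]. An integration by parts then gives the limit $2\mathcal D_b(y_*)>0$.

In both cases $\tilde\varrho_b$ obeys (3), and $\epsilon\tilde\varrho_b$ is of order $\ell/R^3$. With $\sigma=1/\ell$, the bound (B4) is $O(a\ell/R^2)$. The relative error is thus $O(aR)$.

### B.3 The regime $R^2/\ell\to\infty$

Here $\nu_*\simeq bR/\ell$, so $\ell\nu_*^2\simeq b\nu_*R\to\infty$. Take $\sigma=\nu_*^2$ and $\tau=\nu_*\sqrt{2/\ell}\;\omega$. At fixed $\omega$,

$$\nu=\nu_*+\frac{i\omega}{\sqrt{2\ell}}\,(1+o(1)),\qquad\nu/\nu_*\to1,$$

and $\operatorname{Im}\nu$ stays bounded.

We first show that $r\to0$. We have $|K_{\nu-1/2}|\le K_{\operatorname{Re}\nu-1/2}$, and (B5) gives $|K_{\nu+1/2}|\ge cK_{\operatorname{Re}\nu+1/2}$. The ratio $K_{x-1/2}/K_{x+1/2}$ decreases in $x$, because $K$ is log-convex in its order. Evaluating it at $x=\min(\operatorname{Re}\nu,\frac14)$ gives $|r|\le Ce^{-2Rx}\to0$.

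Consequently

$$\tilde\Theta\simeq2\nu_*,\qquad e^{s\ell}\,T_b(\tilde\Delta)\simeq b\,e^{\Phi_b(\nu)}.$$

Since $|(\Gamma'/\Gamma)'(\frac12+\nu)|\le C/(1+\operatorname{Re}\nu)$ and $\ell\nu_*\to\infty$, we have $\Phi_b''\simeq2\ell$ in this range. Hence $\Phi_b(\nu)-\Phi_b(\nu_*)\to-\omega^2/2$.

For domination, (A1) gives $|\tilde\Theta(s)/s|\le\tilde\Theta(\sigma)/\sigma$. By (B1), the number $n$ of eigenvalues $\tilde\lambda_j\le\sigma$ is at least $c\nu_*R$. Then (B2) gives

$$\frac{|\tilde\Delta(s)|}{\tilde\Delta(\sigma)}\ge\Big(1+\frac{\omega^2}{2\ell\nu_*^2}\Big)^{n/2}\ge1+c\,\omega^2.$$

Dominated convergence now yields

$$\epsilon\tilde\varrho_b\simeq\frac{b\,e^{\Phi_b(\nu_*)}}{\pi}\sqrt{\frac2\ell}\int e^{-\omega^2/2}\,d\omega=\frac{2b}{\sqrt{\pi\ell}}\,e^{\Phi_b(\nu_*)}.$$

With the same $\sigma$, the bound (B4) gives a relative error of at most $Ca\sqrt\ell\,(\nu_*R)^4\le CaR^8$. This proves (21). Replacing $T_b$ by $m\Delta^{-m}$ throughout gives the statement for $\mathcal W_m$.

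Finally, every sequence with $a\to0$ and $\ell\ge\ell_0$ has a subsequence covered by B.2 or B.3. No sequence can therefore violate (18) with an unbounded constant, which proves (18). The same argument gives the uniformity claimed for (3).

## Appendix C. The joint law of the levels

### C.1 From nodes to Brownian crossings

Let $\mathcal M_V(h)$ be the count of Section 5 for the path $V$ on $[0,L]$. Consider an interval between consecutive nodes on which $P,Q\ge0$. The other intervals follow by changing signs and exchanging $(P,Q,V)\to(Q,-P,-V)$.

Normalise $P=1$ at the left end, so that $P$ decreases to $0$ and $Q$ increases. If the interval lies in $[0,L]$, eq. (6) gives

$$1=\epsilon^2\int_{x<x'}e^{V(x')-V(x)}P(x)\,dx\,dx'.$$

So $V$ rises by at least $2\ln(1/\epsilon L)$ within it.

Conversely, let $\delta=1/g$, and let $\varpi$ be the modulus of continuity of $V$ at scale $\delta$. For $x,x'$ in the interval with $x+2\delta\le x'\le L$,

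$$Q(x+\delta)\ge\epsilon P(x+\delta)\int_x^{x+\delta}e^{-V},\qquad P(x+\delta)\ge\epsilon Q(x+\delta)\int_{x'-\delta}^{x'}e^{V}.$$

Thus, for $\epsilon<g$, no rise within the interval exceeds $2\ln(g/\epsilon)+2\varpi$. Induction over the stages gives

$$\mathcal M_V(h)\le M(\epsilon)\le\mathcal M_V\big(2\ln(1/\epsilon L)\big)\qquad\text{for }\epsilon L<1,\quad h>2\ln(g/\epsilon)+2\varpi.$$

By tightness, $\varpi/\sqrt\ell\to0$ in probability. A uniform perturbation of the path by $\delta'$ moves the jump points of $\mathcal M$ by at most $2\delta'$. Moreover, a fixed $h$ is almost surely not a jump point for $B$. The joint convergence of the counts follows.

### C.2 Proof of (25)

Kill $B$ at rate $s$. We use Taylor's formula [14]. Stop $B$ when it falls $h_0$ below its running maximum, or when it is killed. The maximum $\eta$ then has sub-density $pe^{-u\eta}$ in the first case and $(u-p)e^{-u\eta}$ in the second, with $(p,u)$ as in (24) at $h_0$.

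Suppose that $\mathcal M(h_0)=m$. The extrema reached in the successive stages form a zigzag of $m$ slopes, with heights $H_i=h_0+\eta_i$, as in the decomposition of Neveu and Pitman [15]. By the strong Markov property its law is

$$\Big(1-\frac pu\Big)\prod_{i=1}^m p\,e^{-u\eta_i}\,d\eta_i,\qquad m\ge0.\tag{C1}$$

The pieces of path discarded in forming the zigzag contain no additional stage of size $h>h_0$. So the zigzag determines $\mathcal M(h)$ for all such $h$. When $h$ passes the smallest height $H_i$, one of three things happens.

- If $1<i<m$, three slopes merge into one of height $H_{i-1}-H_i+H_{i+1}$.
- If $i=1<m$, the first two slopes are deleted.
- If $i=m$, the last slope is deleted.

In the first two cases $n_b$ drops by one, which contributes a factor $z(h)$. In the third case the factor is $z_m$, defined as $z(h)$ if $m\equiv b\pmod 2$ and as $1$ otherwise.

Let $\Psi_m(H)$ be the product of these factors over the complete decimation of the zigzag, with $\Psi_0=1$. Consider

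$$Z(h)=\sum_{m\ge0}w_m\,p^m\int_{H_i>h}e^{-u\sum_i(H_i-h)}\,\Psi_m(H)\,dH,$$

where $w_m(h)$ depends only on the parity of $m$ and starts from $1-p/u$ at $h_0$. By (C1), $Z(h_0)=s\int_0^\infty e^{-st}G_b\,dt$.

Differentiate in $h$, writing $\eta_i=H_i-h$. The boundary terms at $H_i=h$ are reduced by the three rules above. In $Z'$, the coefficient of $p^me^{-u\sum\eta_i}\Psi_m$ is then

$$w_m'+w_m\Big[m\Big(\frac{p'}p+u\Big)-u'\sum_i\eta_i\Big]-zp^2w_m\sum_i\eta_i-\frac{zp^2}u\,w_m-z_{m+1}\,p\,w_{m+1}.$$

It vanishes if $(p,u)$ obeys (24) and $v_m=uw_m$ obeys $v_m'=z_{m+1}\,p\,v_{m+1}$.

Along (24) we have $(u^2-p^2)'=2up^2(1-z)\ge0$, so $u^2\ge s+p^2$. Hence $p$ decays exponentially, $p/u$ stays bounded away from $1$, and the $v_m$ stay bounded. This justifies differentiating term by term and shows that $Z(h_0)=Z(\infty)=w_0(\infty)$.

*Type (S).* Here $v_0'=pv_1$ and $v_1'=zpv_0$. The quantity $uv_0+pv_1$ is conserved, and it equals $u^2-p^2=s$ at $h_0$. Therefore $w_0(\infty)=s/u(\infty)^2$.

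*Type (D).* Here $v_0'=zpv_1$ and $v_1'=pv_0$. Now $pv_0+uv_1=s$ is conserved, so $w_0'=s\,zp/u^2$. Also $w_0(h_0)=1-1/\cosh\nu h_0=s\int_0^{h_0}p\,u^{-2}\,dh$.

These are the two formulae (25).
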